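\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\numberwithin{equation}{section}
\newcommand{\Var}{\operatorname{Var}}

\title{A short proof of the Central Limit Theorem for $L_p$ transportation cost on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Central Limit Theorem of del Barrio, Gordaliza and Loubes for the empirical $L_p$ transportation cost on the real line, $p>1$, under finite moments of order $2p$. The effect of resampling one observation is computed exactly and inserted into the Efron-Stein inequality. No truncation, discretization or duality is needed, and one argument covers both the one sample and the two sample problem. It requires only that the two quantile functions have no common discontinuity.
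\end{abstract}

\section{Introduction}

The cheapest way of matching two random samples, or of moving a sample onto a fixed distribution, has long been studied in probability and statistics. For probabilities $P$ and $Q$ on $\mathbb{R}^d$ with finite $p$-th moment, the relevant quantity is
$$\mathcal{W}_p^p(P,Q)=\min_{\pi}\int \|x-y\|^p\,d\pi(x,y),$$
the minimum being over all couplings $\pi$ of $P$ and $Q$. If $P_n$ and $Q_m$ are the empirical measures of independent i.i.d.\ samples from $P$ and $Q$, then $\mathcal{W}_p^p(P_n,Q)$ and $\mathcal{W}_p^p(P_n,Q_m)$ are consistent estimators of $\mathcal{W}_p^p(P,Q)$.

How do these estimators fluctuate? Early work dealt mostly with $P=Q$, see \cite{AKT} for rates in the plane and \cite{BGM,BobkovLedoux} for the real line. For general $P$ and $Q$, del Barrio and Loubes \cite{BL} proved that the quadratic cost, centered at its mean, is asymptotically normal in any dimension. They assumed positive densities on convex supports and moments of order $4+\delta$. On the real line, del Barrio, Gordaliza and Loubes \cite{BGL} obtained a CLT for every $p>1$, assuming only moments of order $2p$ and continuity of the quantile function of $Q$ (of both quantile functions in the two sample case), and applied it to fairness assessment. Further results can be found in \cite{BFK,BGSL,HKSM} and in the survey \cite{Survey}.
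\vskip .1in

The purpose of this note is to prove the theorem of \cite{BGL} in a simpler way. When one observation is resampled, the resulting change in the empirical cost is an explicit integral. It is the same integral that gives the change in the linear approximation of the cost, except that the quantile function of $Q$ is replaced by a random monotone function. This random function still maps the uniform variable behind the resampled observation to a variable with law exactly $Q$. Uniform integrability is then automatic, and the approximation arguments of \cite{BGL} become unnecessary.
\vskip .1in

Section~\ref{s:main} states the theorem and compares the argument with earlier ones. The proof is in the Appendix.

\section{CLT for $L_p$ transportation cost on the real line}\label{s:main}

We fix $p>1$, identify probabilities on $\mathbb{R}$ with their distribution functions (d.f.'s) and write $\mathcal{F}_r$ for the set of those with finite moment of order $r$. The quantile function of a d.f.\ $F$ is characterized by
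\begin{equation}\label{quantile}
F^{-1}(t)\leq s \iff t\leq F(s),\qquad 0<t<1,\ s\in\mathbb{R}.
\end{equation}
Let $h_p(x)=|x|^p$. Its derivative is continuous and $|h_p'(x)|=p|x|^{p-1}$. The only fact about optimal transportation that we use is the classical formula (see \cite[Section 2.2]{Villani})
\begin{equation}\label{cost}
\mathcal{W}_p^p(F,G)=\int_0^1 h_p\big(F^{-1}(t)-G^{-1}(t)\big)\,dt,\qquad F,G\in\mathcal{F}_p.
\end{equation}
As in \cite{BGL}, the limiting variance is expressed through
$$c_p(t;F,G)=\int_{F^{-1}(\frac12)}^{F^{-1}(t)}h_p'\big(s-G^{-1}(F(s))\big)\,ds,\qquad 0<t<1.$$
We will need this integral with other monotone functions in place of $G^{-1}$.

\begin{Lemma}\label{bound}
Let $F$ be a d.f., $q:(0,1)\to\mathbb{R}$ a nondecreasing function and $u,v\in(0,1)$. Set
$$I(q;u,v)=\int_{F^{-1}(u)}^{F^{-1}(v)}h_p'\big(s-q(F(s))\big)\,ds$$
and $M=\max\big(|F^{-1}(u)|,|F^{-1}(v)|,|q(u)|,|q(v)|\big)$. Then, strictly between the limits of integration, the integrand is well defined and bounded in absolute value by $p(2M)^{p-1}$, and
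$$|I(q;u,v)|\leq p(2M)^p.$$
In particular, $c_p(\cdot;F,G)\in L_2(0,1)$ if $F,G\in\mathcal{F}_{2p}$.
\end{Lemma}

\noindent\textbf{Proof.} We may assume $u\leq v$. If $F^{-1}(u)<s<F^{-1}(v)$ then $u\leq F(s)<v$ by (\ref{quantile}), so both $|s|$ and $|q(F(s))|$ are at most $M$. This bounds the integrand, and the interval of integration has length at most $2M$. For $c_p(t;F,G)=I(G^{-1};\frac12,t)$, the corresponding $M^{2p}$ is an integrable function of $t$ when $F,G\in\mathcal{F}_{2p}$. \hfill$\Box$

\medskip
For $F,G\in\mathcal{F}_{2p}$ we can therefore define
$$\bar c_p(t;F,G)=c_p(t;F,G)-\int_0^1c_p(u;F,G)\,du,\qquad
\sigma_p^2(F,G)=\int_0^1\bar c_p^{\,2}(t;F,G)\,dt.$$

\begin{Theorem}\label{CLT}
Let $p>1$ and $F,G\in\mathcal{F}_{2p}$, and suppose that $F^{-1}$ and $G^{-1}$ have no common point of discontinuity in $(0,1)$. Let $F_n$ and $G_m$ be the empirical d.f.'s of independent i.i.d.\ samples $X_1,\ldots,X_n$ from $F$ and $Y_1,\ldots,Y_m$ from $G$.
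\begin{itemize}
\item[(i)] As $n\to\infty$,
$$\sqrt n\,\big(\mathcal{W}_p^p(F_n,G)-E\mathcal{W}_p^p(F_n,G)\big)\to_w N\big(0,\sigma_p^2(F,G)\big).$$
\item[(ii)] If $n,m\to\infty$ and $\frac n{n+m}\to\lambda\in[0,1]$, then
\begin{multline*}
\sqrt{\tfrac{nm}{n+m}}\,\big(\mathcal{W}_p^p(F_n,G_m)-E\mathcal{W}_p^p(F_n,G_m)\big)\\
\to_w N\big(0,(1-\lambda)\sigma_p^2(F,G)+\lambda\sigma_p^2(G,F)\big).
\end{multline*}
\end{itemize}
In both cases the variances converge to the variance of the limit.
\end{Theorem}

The hypothesis on discontinuities holds whenever $G^{-1}$ is continuous, so Theorem~\ref{CLT} contains both parts of the main result of \cite{BGL} (Theorem 2.2 there). It also shows that continuity of $F^{-1}$ and the restriction $0<\lambda<1$ are not needed in \textit{(ii)}.

Let us explain how the proof relates to earlier work. The general scheme is due to del Barrio and Loubes \cite{BL}. One subtracts a linear statistic from the cost, applies the Efron-Stein inequality to the remainder, and shows that the rescaled increments of the remainder vanish almost surely and have uniformly integrable squares. In \cite{BL} the almost sure convergence rests on uniqueness and stability theorems for optimal transportation potentials, and the uniform integrability on extra moments. Del Barrio, Gonz\'alez-Sanz and Loubes \cite{BGSL} reach moments of order $2p$ in any dimension by adding an argument based on weak compactness and Ces\`aro means, which does not give convergence of variances. They require the sampled law to have a density and a connected support, so their result does not contain that of \cite{BGL}, where $F$ in \textit{(i)} is an arbitrary element of $\mathcal{F}_{2p}$.

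The only earlier proof in that generality that we know of is the one in \cite{BGL}, to which the survey \cite{Survey} also refers. It first establishes a variance bound, a truncation estimate for $F$ and $G$, an approximate equicontinuity estimate for compactly supported laws, and the continuity of $\bar c_p$ in $(F,G)$. The CLT is then proved for finitely supported $F$ and extended in two further stages. Here all of this is replaced by Proposition~\ref{increment}, which works directly with the given $F$ and $G$. We borrow from the variance bound in \cite{BGL} the observation that the rank of the resampled point is uniformly distributed. There it is combined with a one-sided inequality and gives a bound on the variance. Combined with the identity (\ref{identity}) below, it gives the limit as well.

The condition on discontinuities has a classical precedent. For $p=2$ the cost $\mathcal{W}_2^2(F_n,G)$ is, up to a constant, a sample mean plus an $L$-statistic with score function $-2G^{-1}$. Stigler's CLT for $L$-statistics \cite{Stigler} assumes a bounded score function that is continuous a.e.\ with respect to $dF^{-1}$, which is the same continuity condition. It cannot simply be dropped. If $F=G$ is the uniform law on $\{0,1\}$, then $\mathcal{W}_p^p(F_n,G)=|F_n(0)-\frac12|$, and the limit in \textit{(i)} is the law of $\frac12(|Z|-E|Z|)$ with $Z$ standard normal. We refer to \cite{HKSM} for a general study of such limits for bounded costs.

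\section*{Appendix}
\setcounter{equation}{0}
\setcounter{Proposition}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\theProposition}{A.\arabic{Proposition}}

We work under the assumptions of Theorem~\ref{CLT}. Let $V$, $U_0,U_1,\ldots$ and $\tilde U_1,\tilde U_2,\ldots$ be independent and uniform on $(0,1)$. We realize the samples as $X_i=F^{-1}(U_i)$ and $Y_j=G^{-1}(\tilde U_j)$, and keep $X_0=F^{-1}(U_0)$ as a spare observation. The symbol $E_V$ denotes integration over $V$ with all the other variables fixed. To treat both parts together, we let $H$ stand for $G$ in case \textit{(i)} and for $G_m$ in case \textit{(ii)}. In the second case, limits are taken along an arbitrary sequence of pairs $(n,m)$ with $n,m\to\infty$.

We use the Efron-Stein inequality in the following form \cite[Theorem 3.1]{BLM}. If $Z$ is a square integrable function of independent random variables $\xi_1,\ldots,\xi_k$, and $Z_i$ is obtained from $Z$ by replacing $\xi_i$ with an independent copy, then
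\begin{equation}\label{ES}
\Var(Z)\leq\frac12\sum_{i=1}^kE(Z-Z_i)^2.
\end{equation}
It will be applied to the remainder
$$R_n=\mathcal{W}_p^p(F_n,H)-\frac1n\sum_{i=1}^nc_p(U_i;F,G).$$
This is a symmetric function of $U_1,\ldots,U_n$. It is square integrable by Lemma~\ref{bound} and the bound $\mathcal{W}_p^p(F_n,H)\leq2^{p-1}\big(\int h_p\,dF_n+\int h_p\,dH\big)$.

\begin{Proposition}\label{increment}
Let $R_n'$ be obtained from $R_n$ by replacing $U_1$ with $U_0$. Then
$$n^2E(R_n-R_n')^2\to0.$$
\end{Proposition}

\noindent\textbf{Proof.} We abbreviate $I(q)=I(q;U_0,U_1)$ and introduce the random nondecreasing functions
$$N_n(u)=\#\{2\leq i\leq n:\ U_i\leq u\},\qquad q_n(u)=H^{-1}\Big(\frac{N_n(u)+V}n\Big),\qquad0<u<1.$$
We will show that
\begin{equation}\label{identity}
n(R_n-R_n')=E_V\big[I(q_n)-I(G^{-1})\big],
\end{equation}
that $I(q_n)^2$ is uniformly integrable, and that $I(q_n)\to I(G^{-1})$ a.s. The last two facts give $E\big(I(q_n)-I(G^{-1})\big)^2\to0$, and the result then follows from (\ref{identity}) and Jensen's inequality.

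\medskip
\noindent\textit{The identity.} Let $z(x)$ be the value of $\mathcal{W}_p^p(F_n,H)$ when $X_1$ is replaced by $x$. The points $X_2,\ldots,X_n$ cut the interval between $X_0$ and $X_1$ into finitely many pieces. Let $[a,b]$, with $a<b$, be one of them, and let $k=\#\{2\leq i\leq n:\ X_i\leq a\}$. By (\ref{quantile}), $N_n(F(s))=k$ for $a<s<b$. For every $x\in[a,b]$, the sample $x,X_2,\ldots,X_n$ can be ordered with $x$ in position $k+1$. Its quantile function thus equals $x$ on $(\frac kn,\frac{k+1}n]$ and does not depend on $x\in[a,b]$ elsewhere. Hence, by (\ref{cost}),
\begin{align*}
n\big(z(b)-z(a)\big)&=n\int_{k/n}^{(k+1)/n}\Big[h_p\big(b-H^{-1}(t)\big)-h_p\big(a-H^{-1}(t)\big)\Big]dt\\
&=E_V\int_a^bh_p'\Big(s-H^{-1}\big(\tfrac{k+V}n\big)\Big)ds
=E_V\int_a^bh_p'\big(s-q_n(F(s))\big)\,ds.
\end{align*}
Summing over the pieces gives $n(z(X_1)-z(X_0))=E_VI(q_n)$, both sides being zero if $X_0=X_1$. Since $c_p(U_1;F,G)-c_p(U_0;F,G)=I(G^{-1})$, this proves (\ref{identity}).

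\medskip
\noindent\textit{Uniform integrability.} Let $j\in\{0,1\}$. The rank of $U_j$ among $U_j,U_2,\ldots,U_n$ is $N_n(U_j)+1$, so $N_n(U_j)$ is uniform on $\{0,\ldots,n-1\}$. Therefore $(N_n(U_j)+V)/n$ is uniform on $(0,1)$. It is independent of $H$, and (\ref{quantile}) yields
$$P\big(q_n(U_j)\leq y\big)=EH(y)=G(y),\qquad y\in\mathbb{R}.$$
That is, $q_n(U_j)$ has d.f.\ $G$ for all sample sizes. By Lemma~\ref{bound},
$$I(q_n)^2\leq4^pp^2\big(|X_0|^{2p}+|X_1|^{2p}+|q_n(U_0)|^{2p}+|q_n(U_1)|^{2p}\big).$$
Each of the four terms is integrable and has a law that does not depend on the sample sizes. Hence $I(q_n)^2$ is uniformly integrable.

\medskip
\noindent\textit{Almost sure convergence.} Let $D$ be the set of discontinuities of $G^{-1}$, which is at most countable. With probability one $U_0,U_1\notin D$ and, by the Glivenko-Cantelli theorem, $(N_n(u)+V)/n\to u$ for all $u$ and $H(y)\to G(y)$ for all $y$. We fix such an outcome. If $u\notin D$ and $y<G^{-1}(u)<y'$, then $G(y)<u<G(y')$, by (\ref{quantile}) and continuity of $G^{-1}$ at $u$. So eventually $H(y)<(N_n(u)+V)/n<H(y')$, which implies $y<q_n(u)\leq y'$. Thus
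\begin{equation}\label{pointwise}
q_n(u)\to G^{-1}(u),\qquad u\in(0,1)\setminus D.
\end{equation}
If $u\in D$, then $F^{-1}$ is continuous at $u$, and the set $\{s:F(s)=u\}$, being contained in $[F^{-1}(u),F^{-1}(u+)]$, has at most one point. By (\ref{pointwise}) and continuity of $h_p'$, the integrand of $I(q_n)$ therefore converges to that of $I(G^{-1})$ at all but countably many $s$. The sequences $q_n(U_0)$ and $q_n(U_1)$ converge by (\ref{pointwise}), so Lemma~\ref{bound} bounds these integrands uniformly in $s$ and $n$. Bounded convergence gives $I(q_n)\to I(G^{-1})$. \hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{CLT}.} \textit{(i)} Take $H=G$. By (\ref{ES}), symmetry and Proposition~\ref{increment}, we have $n\Var(R_n)\leq\frac12n^2E(R_n-R_n')^2\to0$. This means that the statistic in \textit{(i)} differs from
$$S_n=\frac1{\sqrt n}\sum_{i=1}^n\bar c_p(U_i;F,G)$$
by a term that tends to $0$ in $L_2$. The summands are i.i.d., centered and of variance $\sigma_p^2(F,G)$. The classical CLT gives the weak limit, and the approximation in $L_2$ gives convergence of the variances.

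\textit{(ii)} Take $H=G_m$ and set
$$R_{n,m}=\mathcal{W}_p^p(F_n,G_m)-\frac1n\sum_{i=1}^nc_p(U_i;F,G)-\frac1m\sum_{j=1}^mc_p(\tilde U_j;G,F).$$
Resampling one $U_i$ changes $R_{n,m}$ and $R_n$ by the same amount. By Proposition~\ref{increment}, the $U_i$'s together contribute $o(1/n)$ to the bound (\ref{ES}) for $\Var(R_{n,m})$. The cost and the hypotheses are symmetric in $F$ and $G$, so the same proposition shows that the $\tilde U_j$'s contribute $o(1/m)$. Since $\frac{nm}{n+m}\leq\min(n,m)$, we get $\frac{nm}{n+m}\Var(R_{n,m})\to0$. Up to a term that tends to $0$ in $L_2$, the statistic in \textit{(ii)} is therefore
$$\sqrt{\frac m{n+m}}\;S_n+\sqrt{\frac n{n+m}}\;\frac1{\sqrt m}\sum_{j=1}^m\bar c_p(\tilde U_j;G,F).$$
The two sums are independent and their coefficients tend to $\sqrt{1-\lambda}$ and $\sqrt\lambda$. We conclude as in \textit{(i)}. \hfill$\Box$

\end{document}
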